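\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Strassen's conjecture for ternary and general forms]{Symmetric tensors: Strassen's conjecture for ternary forms and for general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Waring rank is additive on every sum of ternary forms of degree $d\geq 3$ in disjoint sets of variables, and that each minimal decomposition of such a sum is a union of decompositions of the summands. We prove the same for two general forms in at most $n$ variables when $d\geq n+6$, and for any number of them when $d\geq 2^{n+1}$. The main tool is a sharp lower bound for the number of terms which mix the sets of variables.
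\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. A {\it Waring decomposition} of a form $F$ of degree $d$ over $k$ is an expression
\[
F=L_1^d+\cdots+L_r^d
\]
with the $L_i$ linear. The smallest possible $r$ is the {\it Waring rank} $\rk(F)$, and a decomposition with that many terms is called {\it minimal}.

Suppose that $F_1,\ldots,F_m$ are forms of degree $d\geq3$ in pairwise disjoint sets of variables. The symmetric version of Strassen's Conjecture \cite{Str}, formulated in \cite{CCC}, asserts that
\begin{equation}\label{SC}
\rk(F_1+\cdots+F_m)=\rk(F_1)+\cdots+\rk(F_m).
\end{equation}
Its {\it strong form} \cite{CCO,Te} adds that every minimal decomposition of the sum is a union of minimal decompositions of the $F_j$. Shitov disproved Strassen's original conjecture on tensors \cite{Sh1}, and his preprint \cite{Sh2} gives counterexamples to \eqref{SC}. The problem is therefore to find the range in which \eqref{SC} is true.

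The equality is known for monomials \cite{CCG}, and for two summands if both are binary or one is a power of a linear form \cite{CCC}. Carlini, Catalisano, Chiantini, Geramita and Woo \cite{CCCGW} introduced $e$-computable forms, for which a certain apolarity bound equals the rank. They proved \eqref{SC} when the $F_j$ are $e$-computable for one and the same $e$ and are annihilated by no operator of degree $e$. This covers any number of binary forms. Teitler \cite{Te} proved the strong form when a catalecticant bound is attained, as it is for general ternary forms of degrees $4$, $6$ and $8$. Further cases are in \cite{CCO,CMM}. Recently Li \cite{Li} settled, among other cases, that of two cubics in at most four variables each.

Apart from the results on cubics and on forms of very small rank, these theorems apply to forms whose rank is given by some explicit lower bound. No such bound is known for an arbitrary ternary form, or for a general form of large degree in three or more variables. We prove the conjecture in both of these situations.

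\begin{thm}\label{A}
Let $d\geq3$ and let $m$ be arbitrary. If each of $F_1,\ldots,F_m$ involves at most three variables, then the strong form of Strassen's Conjecture holds for $F_1+\cdots+F_m$.
\end{thm}

\begin{thm}\label{B}
Let $F_1,\ldots,F_m$ be general forms of degree $d$ in $n_1,\ldots,n_m$ variables, where $m\geq2$, and let $n=\max n_j$. The strong form of Strassen's Conjecture holds for their sum in each of the following cases:

(i) $m=2$ and $d\geq n+6$;

(ii) $d\geq n_1+\cdots+n_m+m+2$;

(iii) $d\geq 2^{n+1}$, with $m$ arbitrary.
\end{thm}

Our proofs do not try to bound $\rk(F_j)$ from below. We look instead at the {\it mixed} terms of a decomposition, those which involve variables from at least two of the sets. Their sum is again a sum of forms $G_j$ in disjoint variables. We show that many mixed terms are needed to produce the $G_j$: at least about half the dimension of the space of all derivatives of $\sum G_j$, plus a term which grows with the number of variables (Theorem \ref{mixed}). For Theorem \ref{A} we then prove a matching {\it upper} bound for the rank of a ternary form (Theorem \ref{ternary}), which shows that mixed terms can always be replaced by fewer unmixed ones. For Theorem \ref{B} we show that mixed terms carry too few parameters.

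Section \ref{basic} fixes the notation and lists the results we quote. In Section \ref{lower} we prove the lower bound and introduce {\it firm} forms. In Section \ref{firm} we show that ternary forms, general forms of large degree and many $e$-computable forms are firm. Section \ref{strassenfirm} proves the conjecture for sums of firm forms, and Section \ref{holds} deduces Theorems \ref{A} and \ref{B}. Section \ref{examples} contains examples and the cases left open.

\section{Basic facts}\label{basic}

Let $S=k[x_1,\ldots,x_n]$, and let $T=k[X_1,\ldots,X_n]$ act on $S$ by differentiation, written $g\circ F$. We also regard $T$ as the ring of polynomial functions on $S_1$, so that $g\circ L^d=d!\,g(L)$ for $g\in T_d$ and $L\in S_1$. For $F\in S_d$ put $F^\perp=\{g\in T\mid g\circ F=0\}$. Note that $F^\perp:g=(g\circ F)^\perp$ for every form $g\in T$.

\begin{lem}[Apolarity Lemma, {\cite{IK}}]
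Let $\X\subset\PP(S_1)$ be a finite set. A form $F\in S_d$ is a linear combination of the powers $L^d$, $[L]\in\X$, if and only if $(I_\X)_d\subset F^\perp$.
\end{lem}

The Hilbert function $h_F(i)=HF(T/F^\perp,i)$ is the dimension of the space $T_i\circ F$ of derivatives of order $i$, and $h_F(i)=h_F(d-i)$. We write
\[
\ell(F)=\sum_i h_F(i),\qquad n(F)=h_F(1).
\]
Thus $\ell(F)$ is the length of $T/F^\perp$, and $n(F)$ is the number of essential variables of $F$. These numbers and the rank are unchanged if we add variables to $S$.

\begin{defn}
The {\it weight} of a nonzero form $G$ of degree $d\geq3$ is
\[
\mu(G)=\frac{\ell(G)-2+(d-1)(n(G)-1)}{2}.
\]
We put $\mu(0)=0$.
\end{defn}

Since $\ell(G)\geq d+1$ for $G\ne0$, we have
\begin{equation}\label{weight}
\mu(G)\geq\frac{d-1}2\geq1\ \text{ if }G\neq0,\qquad
\mu(G)\geq\frac{\ell(G)}2+\frac{d-3}2\ \text{ if }n(G)\geq2 .
\end{equation}

We shall use the following known results.

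\begin{itemize}
\item[(F1)] (Sylvester; see \cite[\S1.3]{IK}.) If $n(F)=2$, the apolar ideal of $F$ in two variables is a complete intersection of degrees $2\leq d_1\leq d_2$, and $\rk(F)\leq d_2\leq d$.
\item[(F2)] (Stanley \cite[Theorem 4.2]{St}.) If $n(F)\leq3$, then $h_F(i)$ is nondecreasing for $i\leq d/2$.
\item[(F3)] (De Paris \cite{DP2}.) A ternary form of degree $d$ has rank at most $(d^2+6d+1)/4$.
\item[(F4)] Ternary cubics have rank at most $5$ \cite{LT}, ternary quartics at most $7$ \cite{DP1}, and cubics in four variables at most $7$ (see \cite{Se}).
\item[(F5)] (Alexander and Hirschowitz \cite{AH}.) For $d\geq5$, a general element of $S_d$ has rank $\lceil(\dim S_d)/n\rceil$.
\end{itemize}

We also need a weak form of Macaulay's growth theorem.

\begin{lem}\label{growth}
For every homogeneous ideal $J\subset T$,
\[
HF(T/J,d)\leq\frac n{n+d}\sum_{i=0}^dHF(T/J,i).
\]
\end{lem}

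\begin{proof}
Passing to an initial ideal, we may suppose that $J$ is monomial. Put $h(i)=HF(T/J,i)$. Let each monomial $X^\alpha\notin J$ of degree $i+1$ give the amount $\alpha_s$ to $X^\alpha/X_s$, for every $s$. It gives $i+1$ in total. A monomial $X^\beta\notin J$ of degree $i$ receives at most $\sum_s(\beta_s+1)=i+n$. Hence $(i+1)h(i+1)\leq(i+n)h(i)$, and the lemma follows by induction on $d$.
\end{proof}

\section{Lower bound for mixed decompositions}\label{lower}

In this section, and in Sections \ref{strassenfirm} and \ref{holds}, we have $d\geq3$ and the variables of $S$ are divided into $m$ sets. The $j$-th set has $n_j$ elements and generates the subring $S^{[j]}$. Its dual variables generate $T^{[j]}\subset T$.

A nonzero linear form is {\it mixed} if it lies in no $S^{[j]}$. A form is {\it split} if it lies in $S^{[1]}_d\oplus\cdots\oplus S^{[m]}_d$. Let $\mm\subset T$ be the ideal generated by the products $T^{[i]}_1T^{[j]}_1$ with $i\neq j$. Then $G\in S_d$ is split if and only if $\mm_d\subset G^\perp$, and in that case $\mm\subset G^\perp$.

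We start with a lemma of linear algebra. A finite family of vectors is {\it connected} if it cannot be divided into two nonempty subfamilies whose spans meet in $0$. For $2$-vectors with $a_i$ in one subspace and $b_i$ in a complementary one, the lemma is Kneser's theorem for codes \cite[Theorem 3.3]{MZ}, and also the two-factor case of the splitting theorem of Lovitz and Petrov \cite{LP}. The idea of enlarging a subfamily by one circuit at a time is taken from \cite{LP}.

\begin{lem}\label{wedge}
Let $U$ be a finite-dimensional vector space, and let $q_i=a_i\wedge b_i$, $1\leq i\leq r$, be a connected family of nonzero vectors in $\bigwedge^2U$. Then
\[
\dim\langle q_1,\ldots,q_r\rangle\geq\dim\langle a_1,b_1,\ldots,a_r,b_r\rangle-1 .
\]
\end{lem}

\begin{proof}
For a set $Y$ of indices, let $Q(Y)$ be the span of the $q_i$ and $P(Y)$ the span of the $a_i,b_i$, for $i\in Y$. The inequality $\dim Q(Y)\geq\dim P(Y)-1$ holds if $|Y|=1$. It suffices to show that every nonempty proper subset $Y$ which satisfies it lies in a larger set which does.

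By connectedness there is a set $E$, disjoint from $Y$, with $Q(E)\cap Q(Y)\neq0$. Take $E$ minimal. Then the $q_i$, $i\in E$, are independent, and every nonzero element of $Q(E)\cap Q(Y)$ involves all of them. So this intersection is spanned by one vector $\omega=\sum_{i\in E}\gamma_iq_i$ with all $\gamma_i\neq0$, and
\[
\dim Q(Y\cup E)=\dim Q(Y)+|E|-1 .
\]
Rescale the $a_i$ so that all $\gamma_i=1$, and define
\[
\psi:U^*\longrightarrow k^{2|E|},\qquad \psi(\phi)=(\phi(a_i),\phi(b_i))_{i\in E}.
\]
The standard symplectic form on $k^{2|E|}$ pulls back under $\psi$ to $\omega$. Put $A=\psi(P(Y)^\perp)$ and $B=\psi(U^*)$. Then $A\subset B$ and $\dim A=\dim P(Y\cup E)-\dim P(Y)$. Because $\omega\in\bigwedge^2P(Y)$, the spaces $A$ and $B$ are orthogonal. Because $\omega\neq0$, the space $B$ is not isotropic, so $A\neq B$. Thus
\[
2\dim A<\dim A+\dim B\leq2|E|.
\]
Hence $\dim A\leq|E|-1$, and the inequality holds for $Y\cup E$.
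\end{proof}

\begin{thm}\label{mixed}
Let $L_1,\ldots,L_r$, $r\geq1$, be mixed linear forms such that
\[
G=L_1^d+\cdots+L_r^d=G_1+\cdots+G_m,\qquad G_j\in S^{[j]}_d.
\]
Assume that no nonempty proper subsum of the $L_i^d$ is split. Then
\[
r\geq1+\mu(G_1)+\cdots+\mu(G_m).
\]
\end{thm}

\begin{proof}
We may suppose $G\neq0$. Let $R_s\subset k^r$ be the image of $T_s$ under $g\mapsto(g(L_1),\ldots,g(L_r))$, and let $M_s\subset R_s$ be the image of $\mm_s$. For subspaces of $k^r$, a product will mean the span of the coordinatewise products. Then $M_s=M_2R_{s-2}$ for $s\geq2$. Let $q_i^{(s)}\in M_s^*$ be the $i$-th coordinate function. These functions span $M_s^*$, and they are nonzero for $s\geq2$ because the $L_i$ are mixed.

\smallskip
{\em Claim 1: For $2\leq s\leq d$, the family $q_1^{(s)},\ldots,q_r^{(s)}$ is connected.}

Otherwise there is a nonempty proper set $Y$ of indices such that $M_s$ is the direct sum of its projections to the coordinates in $Y$ and to those outside $Y$. Then $M_s$ is stable under multiplication by the characteristic vector of $Y$, and so is $M_d=M_sR_{d-s}$. As $G$ is split, the coordinates of every vector in $M_d$ add up to $0$. Hence the coordinates indexed by $Y$ also add up to $0$. This says that $\sum_{i\in Y}L_i^d$ is split, contrary to the hypothesis.

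\smallskip
Choose distinct scalars $\lambda_1,\ldots,\lambda_m$, and let $D$ be the operator on $S_1$ which multiplies $S^{[j]}_1$ by $\lambda_j$. Put $N=\dim\langle L_1,DL_1,\ldots,L_r,DL_r\rangle$.

\smallskip
{\em Claim 2: For $2\leq s\leq d$ we have $\dim M_s\geq\dim R_{s-2}+N-2$.}

There are injective linear maps
\[
M_2^*\longrightarrow\mm_2^*=\bigoplus_{j<j'}S_1^{[j]}\otimes S_1^{[j']}\longrightarrow{\textstyle\bigwedge^2}S_1,
\]
the second of which sends $v\otimes v'\in S_1^{[j]}\otimes S_1^{[j']}$ to $(\lambda_{j'}-\lambda_j)\,v\wedge v'$. Their composite sends $q_i^{(2)}$ to $L_i\wedge DL_i$. By Claim 1 and Lemma \ref{wedge}, $\dim M_2\geq N-1$.

Next, dualizing the surjection $M_2\otimes R_{s-2}\to M_s$ gives an injection
\[
M_s^*\longrightarrow M_2^*\otimes R_{s-2}^*\subset{\textstyle\bigwedge^2}(M_2^*\oplus R_{s-2}^*).
\]
It sends $q_i^{(s)}$ to the product of the $i$-th coordinate functions of $M_2$ and $R_{s-2}$. These functions span $M_2^*\oplus R_{s-2}^*$. By Claim 1 and Lemma \ref{wedge} again, $\dim M_s\geq\dim M_2+\dim R_{s-2}-1$. This proves Claim 2.

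\smallskip
The ideal $G^\perp$ contains $\mm$ and all forms vanishing at $L_1,\ldots,L_r$. Hence $\dim R_s-\dim M_s\geq h_G(s)$ for all $s$, where $M_0=M_1=0$. With Claim 2 this gives
\[
\dim R_s-\dim R_{s-2}\geq h_G(s)+N-2\qquad(2\leq s\leq d).
\]
Adding these inequalities to $\dim R_0\geq h_G(0)$ and $\dim R_1\geq h_G(1)$, we obtain
\begin{equation}\label{key}
2r\geq\dim R_{d-1}+\dim R_d\geq\ell(G)+(d-1)(N-2).
\end{equation}

Let $K=\{j\mid G_j\neq0\}$. For $0<s<d$ we have $T_s\circ G=\bigoplus_{j\in K}T_s\circ G_j$, so that
\[
\ell(G)=2+\sum_{j\in K}(\ell(G_j)-2).
\]
The span of the $L_i$ contains $T_{d-1}\circ G$, which has dimension $\sum_{j\in K}n(G_j)$. If $|K|=1$ the containment is strict, because the $L_i$ are mixed. Whether $|K|=1$ or $|K|\geq2$, it follows that $N-2\geq\sum_{j\in K}(n(G_j)-1)$. Substituting in \eqref{key} gives the theorem.
\end{proof}

The use of the length $\ell(G)$ to bound a number of points goes back to Ranestad and Schreyer \cite{RS}, and was developed in \cite{DT,CCCGW}. The term $(d-1)(N-2)$ in \eqref{key}, which comes from connectedness, is what will allow us to pass from two variables to three.

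\begin{cor}\label{parts}
Let $L_1,\ldots,L_r$, $r\geq1$, be mixed, and suppose that $\sum L_i^d=\sum G_j$ with $G_j\in S_d^{[j]}$. Then there are an integer $c\geq1$ and forms $G_{j,\alpha}\in S_d^{[j]}$ with
\[
G_j=\sum_{\alpha=1}^cG_{j,\alpha},\qquad r\geq c+\sum_{j,\alpha}\mu(G_{j,\alpha}).
\]
\end{cor}

\begin{proof}
Remove a minimal nonempty subfamily whose sum of powers is split. The remaining sum is split, so we can repeat. Apply Theorem \ref{mixed} to each of the $c$ subfamilies obtained.
\end{proof}

This suggests the following definition, which concerns a single form in a single polynomial ring.

\begin{defn}
A form $F\in S_d$, $d\geq3$, is {\it firm} if every expression
\begin{equation}\label{expr}
F=L_1^d+\cdots+L_\rho^d+G_1+\cdots+G_c,\qquad L_i\in S_1,\quad G_\alpha\in S_d,
\end{equation}
satisfies $\rk(F)\leq\rho+\mu(G_1)+\cdots+\mu(G_c)$.
\end{defn}

\begin{rem}\label{reduce}
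By \eqref{weight}, it is enough to check expressions in which $n(G_\alpha)\geq2$ for all $\alpha$. If $\rk(G)\leq\mu(G)$ for every $G\in S_d$, then every form in $S_d$ is firm, since rank is subadditive.
\end{rem}

\section{Forms which are firm}\label{firm}

We begin with three variables. The following lemma constructs decompositions on a reduced plane curve, which may be singular or reducible.

\begin{lem}\label{curve}
Let $F$ be a ternary form of degree $d$. Let $f,\theta\in F^\perp$ be coprime forms of degrees $b\geq2$ and $a\geq1$, with $f$ square free and $2a+2b\leq d+5$. Let $C=V(f)$, and let $\Sigma\subset\PP^2$ be finite. Then $F$ is a linear combination of at most $b(d+3-b)$ powers $L^d$ with $[L]\in C\setminus\Sigma$.
\end{lem}

\begin{proof}
We use Rosenlicht's description of the dualizing sheaf $\omega_C\simeq\OO_C(b-3)$; see \cite[\S5.2]{Co}. For a rational differential $\eta$ on $C$, let $\res_p\eta$ be the sum of its residues at the points of the normalization over $p$. Then $\eta\in\omega_{C,p}$ if and only if $\res_p(\phi\eta)=0$ for all $\phi\in\OO_{C,p}$. Moreover $\sum_p\res_p\eta=0$.

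Let $W$ be the finite scheme defined by the saturated ideal $(f,\theta)$. The functional $g\mapsto g\circ F$ on $T_d$ factors through $T_d/(f,\theta)_d\subset H^0(\OO_W(d))$. Extend it to $H^0(\OO_W(d))$. The residue pairing identifies $\theta^{-1}\omega_{C,p}/\omega_{C,p}$ with the dual of $\OO_{C,p}/(\theta)$. So for each $p\in W$ there is a rational section $\eta_p$ of $\omega_C(-d)$, with $\theta\eta_p$ regular at $p$, such that
\begin{equation}\label{residue}
g\circ F=\sum_{p\in W}\res_p(g\eta_p)\qquad\text{for all }g\in T_d.
\end{equation}
Adding to $\eta_p$ a general multiple of a local generator of $\omega_C(-d)$ does not affect \eqref{residue}. We may therefore assume that, relative to this generator, $\eta_p$ has a pole or a nonzero value on each branch at $p$. Then $\sigma_p=\eta_p^{-1}$ is a rational section of
\[
\mathcal N=\omega_C^{-1}(d)\simeq\OO_C(d+3-b)
\]
whose pullback to the normalization is regular over $p$.

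Put $\nu=d+3-b-2a$. By hypothesis $\nu\geq b-2\geq0$, so $H^1(\OO_C(\nu))=0$. Hence there is a rational section $\tau$ of $\OO_C(\nu)$, regular outside $W$, such that $\tau-\sigma_p/\theta^2$ is regular at each $p\in W$. We are free to add a form of degree $\nu$ to $\tau$. Adding a general one, we arrange by Bertini's Theorem that the zeros of $\tau$ outside $W$ form a finite set $\X$ of simple zeros, at smooth points of $C$ not in $\Sigma$.

Let $\sigma=\theta^2\tau$. In local trivializations at $p\in W$ we have $\sigma=\sigma_p+\theta^2\psi$ with $\psi\in\OO_{C,p}$. Thus $\sigma=\upsilon\sigma_p$, where $\upsilon=1+\theta(\theta\eta_p)\psi$ is a unit of $\OO_{C,p}$. This has two consequences. First, $\sigma$ pulls back to a regular section of $\mathcal N$ on the normalization, vanishing identically on no component. So
\[
|\X|\leq\deg\mathcal N=b(d+3-b).
\]
Second, $\sigma^{-1}-\eta_p=-(\theta\eta_p)^2\psi/\upsilon$ is regular at $p$.

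Now let $g\in(I_\X)_d$. The differential $g\sigma^{-1}$ is a regular section of $\omega_C$ outside $W$. By \eqref{residue} and the residue theorem,
\[
g\circ F=\sum_{p\in W}\res_p(g\sigma^{-1})=0.
\]
The Apolarity Lemma finishes the proof.
\end{proof}

\begin{thm}\label{ternary}
If $d\geq3$ and $n(F)\leq3$, then $\rk(F)\leq\mu(F)$. In particular, all forms in a polynomial ring with at most three variables are firm.
\end{thm}

\begin{proof}
For $n(F)\leq1$ this follows from \eqref{weight}. For $n(F)=2$, (F1) and \eqref{weight} give $\rk(F)\leq d_2\leq d_1d_2/2=\ell(F)/2\leq\mu(F)$.

Let $n=n(F)=3$, and write $I=F^\perp$, $h=h_F$, $\ell=\ell(F)$. We must prove
\begin{equation}\label{goal}
2\rk(F)\leq\ell+2d-4.
\end{equation}
By (F2), $\ell\geq3d-1$, so for $d=3,4$ this follows from (F4). If $\ell\geq d^2/2+d+4$, then (F3) gives $2\rk(F)\leq\ell+2d-7/2$, and \eqref{goal} follows because both of its sides are integers. So we assume
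\begin{equation}\label{small}
d\geq5,\qquad \ell<d^2/2+d+4 .
\end{equation}
Let $b$ be the least degree of a square free form in $I$. Then $2\leq b\leq d+1$. Let $f$ be a general element of $I_b$, which is square free, and put $s=b-1$.

\smallskip
{\em Step 1: the Hilbert function.}
Suppose that $I_s\neq0$. Let $g$ be the greatest common divisor of the forms in $I_s$, and let $e=\deg g$. By Bertini's Theorem, a general element of $I_s$ is $g$ times a square free form coprime to $g$. Hence $g$ has a repeated factor, and $e\geq2$. For $j\leq s$ we have $I_jT_{s-j}\subset I_s$, so $I_j\subset(g)$. Therefore
\begin{equation}\label{hsplit}
h(j)=HF(T/(g),j)+h'(j-e)\qquad(0\leq j\leq s),
\end{equation}
where $h'=h_{g\circ F}$. The function $h'$ vanishes at negative integers, and vanishes identically if $g\in I$.

We claim that $2s\leq d$, whether or not $I_s=0$. Suppose instead that $i=d-s<s$. If $I_s=0$, then $h(i)\leq\dim T_i<\dim T_s=h(s)$, contradicting the symmetry of $h$. If $I_s\ne0$, we have $h(i)=h(s)$ and $h'(s-e)=h'(i)$ by symmetry. Since $HF(T/(g),j)$ is strictly increasing, \eqref{hsplit} gives $h'(i)<h'(i-e)$. But $i-e<i<d-i$, and $i-e$ and $d-i$ are symmetric about $(d-e)/2$. This contradicts (F2) for $g\circ F$, and proves the claim.

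Whether or not $I_s=0$, we have $h(j)\geq2j+1$ for $j\leq s$. By (F2),
\begin{equation}\label{uni}
h(j)\geq h(\min\{j,d-j,s\})\qquad(0\leq j\leq d).
\end{equation}
Since $\sum_{j=0}^d\min\{j,d-j,s\}=s(d-s)$, we get
\[
\ell\geq\Phi,\qquad\text{where }\ \Phi=d+1+2s(d-s).
\]
We record the identity
\begin{equation}\label{identity}
2b(d+2-b)=\Phi+d+1 .
\end{equation}

\smallskip
{\em Step 2: the case in which $I_s=0$ or $g\in I$.}
The linear system $I_{d+2-b}$ has no base points. Indeed, if $[L]$ were one, then $L^{d+2-b}$ would be annihilated by $I_{d+2-b}$, and so would equal $\xi\circ F$ for some $\xi\in T_{b-2}$. Then $\xi\notin I$, while $Y\xi\in I_s$ for every $Y\in T_1$ vanishing at $L$. This is impossible if $I_s=0$. If $g\in I$, it forces $g$ to divide $\xi$, which is again impossible.

So a general $f'\in I_{d+2-b}$ meets $V(f)$ transversally, and $(f,f')\subset I$ is the ideal of $b(d+2-b)$ distinct points. By \eqref{identity} and $d\geq5$,
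\[
2\rk(F)\leq\ell+d+1\leq\ell+2d-4 .
\]

From now on $I_s\neq0$ and $g\notin I$. Let $a$ be the initial degree of $I$. Then $e<a\leq s$, and $h'(i)\geq1$ for $0\leq i\leq d-e$.

\smallskip
{\em Step 3: the case $e\geq3$.}
Here $s\geq4$, $h(1)=3$ and $h(2)=6$. For $3\leq j\leq s$, formula \eqref{hsplit} gives $h(j)\geq3j+1$. Indeed, $HF(T/(g),j)=3j$ and $h'(j-3)\geq1$ if $e=3$, while $HF(T/(g),j)\geq4j-2$ if $e\geq4$. By \eqref{uni},
\[
\ell\geq3s(d-s)+d-3 .
\]
If $d=2s$, this contradicts \eqref{small}, since $d\geq8$. Hence $d\geq2s+1\geq9$.

As $f$ is square free and annihilates $F$, the form $F$ lies in the span of the $L^d$ with $[L]\in V(f)$. This span has dimension $HF(T/(f),d)=(s+1)(2d+2-s)/2$, which therefore bounds $\rk(F)$. We conclude that
\[
\ell+2d-4-2\rk(F)\geq s(d-2s-1)+d-9\geq0 .
\]

\smallskip
{\em Step 4: the case $e=2$.}
Now $g=Y^2$ with $Y\in T_1$, and $3\leq a\leq s$. For $j\leq s$ we have $h(j)=2j+1+h'(j-2)$. For $j\leq a-1$ we have $I_j=0$, so $h'(j-2)=\binom j2$. For $a-1\leq j\leq s$, (F2) gives $h'(j-2)\geq\binom{a-1}2$. So by \eqref{uni} the excess $\varepsilon=\ell-\Phi$ is at least $\sum_{j=2}^{d-2}\binom{\min\{j,d-j,a-1\}}2$. In particular,
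\begin{equation}\label{excess}
\varepsilon\geq d-3,\qquad \varepsilon\geq\binom{a-1}2(d-2a+3).
\end{equation}

Suppose that $2a+2b\geq d+6$, and put $u=d/2-s\geq0$. Then $\binom{a-1}2\geq a-2\geq\max\{1,u\}$. Also $d-2a+3\geq2u+3$, because $a\leq s$. Hence $\varepsilon\geq\max\{1,u\}(2u+3)\geq2u^2+3$. Since $\Phi=d^2/2+d+1-2u^2$, this contradicts \eqref{small}. Therefore
\[
2a+2b\leq d+5,\qquad\text{and in particular }\ 2b\leq d-1 .
\]

Choose a nonzero $\theta\in I_a$. Since $f$ is general, an irreducible common factor of $f$ and $\theta$ divides every form in $I_b\supset T_1I_s$, and so divides $g$. As $f$ is square free, $\gcd(f,\theta)$ is $1$ or $Y$.

If it is $1$, Lemma \ref{curve} gives $\rk(F)\leq b(d+3-b)$.

If it is $Y$, the coprime forms $f/Y$ and $\theta/Y$ annihilate $Y\circ F$. They satisfy the hypotheses of Lemma \ref{curve} in degree $d-1$. Take for $\Sigma$ the finite set $V(f/Y,Y)$. We obtain $Y\circ F=\sum c_iL_i^{d-1}$ with at most $(b-1)(d+3-b)$ terms, and with $Y(L_i)\neq0$ for all $i$. The form
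\[
F-\sum_i\frac{c_i}{d\,Y(L_i)}\,L_i^d
\]
is annihilated by $Y$, so it has rank at most $d$ by (F1). Thus $\rk(F)\leq(b-1)(d+3-b)+d$.

Since $b\geq4$, in both cases $\rk(F)\leq b(d+2-b)+2b-3$. By \eqref{identity} and \eqref{excess},
\[
2\rk(F)\leq\Phi+d+4b-5\leq\ell+4b-2\leq\ell+2d-4 .\qedhere
\]
\end{proof}

We now allow any number of variables. The tangent space computation in the next proof is that of \cite[Theorem 3.9]{IK}.

\begin{lem}\label{strata}
The constructible set $\{G\in S_d\mid\ell(G)=\ell\}$ has dimension at most $n2^n\ell/(n+d)$.
\end{lem}

\begin{proof}
It suffices to bound the dimension of an irreducible locally closed subset $Z$ on which $h_G$ is constant. Let $\dot G$ be a tangent vector to $Z$ at a smooth point $G$, and put $I=G^\perp$. The degree $i$ parts of the apolar ideals form a vector bundle over $Z$. So for each $p\in I_i$ there is $\dot p\in T_i$ with $p\circ\dot G+\dot p\circ G=0$. It follows that $qp\circ\dot G=0$ for all $q\in I$. Therefore $\dim Z\leq HF(T/I^2,d)$.

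Let $J$ be an initial ideal of $I$. The corresponding initial ideal of $I^2$ contains the square of every monomial in $J$. A monomial $X^\alpha$ is divisible by no such square exactly when $X^{\lfloor\alpha/2\rfloor}\notin J$. Hence $T/I^2$ has length at most $2^n\ell$. Now apply Lemma \ref{growth}.
\end{proof}

\begin{prop}\label{generalfirm}
If $d\geq2^{n+1}$, a general form in $S_d$ is firm.
\end{prop}

\begin{proof}
By Theorem \ref{ternary} we may take $n\geq4$, so that (F5) applies. Put $r=\lceil(\dim S_d)/n\rceil$. By Remark \ref{reduce}, a form of rank $r$ which is not firm has an expression \eqref{expr} with all $n(G_\alpha)\geq2$ and $\rho+\sum\mu(G_\alpha)<r$. By \eqref{weight}, $\ell(G_\alpha)/2\leq\mu(G_\alpha)-1$. Treating $c=0$ and $c\geq1$ separately, we find
\[
\rho+\frac12\sum_\alpha\ell(G_\alpha)\leq r-1<\frac{\dim S_d}n .
\]
This leaves finitely many choices of $\rho$, $c$ and the numbers $\ell(G_\alpha)$. For each choice, Lemma \ref{strata} shows that the forms \eqref{expr} fill a set of dimension at most
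\[
n\rho+\frac n2\sum_\alpha\ell(G_\alpha)<\dim S_d .\qedhere
\]
\end{proof}

Finally we compare firmness with the notion introduced in \cite{CCCGW}. Let $I\subset T$ be an ideal generated in degree $e>0$. The rank of $F$ is {\it computed by $I$} if, for general $t\in I_e$, the ring $T/((F^\perp:I)+(t))$ has length $e\cdot\rk(F)$. The form $F$ is {\it $e$-computable} if such an $I$ exists.

\begin{prop}\label{ecomp}
Let $d\geq3$ and suppose that the rank of $F$ is computed by $I$. If $e\geq2$, or if $I$ is principal, then $F$ is firm.
\end{prop}

\begin{proof}
Fix an expression \eqref{expr} with all $n(G_\alpha)\geq2$, and then a general $t\in I_e$. For $G\in S_d$, let $\kappa(G)$ be the dimension of the kernel of $t$ on the $T$-module $I\circ G\subset S$. This module is dual to $T/(G^\perp:I)$, so $\kappa(F)=e\cdot\rk(F)$.

On a module of finite length, the kernel and cokernel of $t$ have the same dimension. So this dimension cannot increase on passing to a submodule or a quotient. Since $I\circ(G+G')$ is a submodule of a quotient of $(I\circ G)\oplus(I\circ G')$, the function $\kappa$ is subadditive. It remains to see that $\kappa(L_i^d)\leq e$ and $\kappa(G_\alpha)\leq e\mu(G_\alpha)$.

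If $I$ vanishes at $L_i$, then $I\circ L_i^d=0$. Otherwise $t(L_i)\neq0$, and the kernel of $t$ on $k[L_i]$ has dimension $e$. Next let $G=G_\alpha$. If $e\geq2$, then $\kappa(G)\leq\ell(G)\leq2\mu(G)$ by \eqref{weight}. If $e=1$ and $I=(t)$, then $\kappa(G)$ is the dimension of the intersection of the kernel and the image of $t$ on $T\circ G$. So $\kappa(G)\leq\ell(G)/2\leq\mu(G)$.
\end{proof}

\section{Strassen's conjecture for firm forms}\label{strassenfirm}

We return to the notation of Section \ref{lower}.

\begin{thm}\label{main}
Let $d\geq3$ and $F=F_1+\cdots+F_m$, where each $F_j$ is firm in $S^{[j]}_d$. Then a Waring decomposition of $F$ which has a mixed term has more than $\sum\rk(F_j)$ terms. Consequently, the strong form of Strassen's Conjecture holds for $F$.
\end{thm}

\begin{proof}
Take a decomposition of $F$ with $r_0\geq1$ mixed terms, and with $r_j$ terms in $S^{[j]}$ for $1\leq j\leq m$. The sum of the mixed terms is split, since $F$ and all the other terms are. Apply Corollary \ref{parts} to it. Comparing components in $S^{[j]}_d$, we see that $F_j$ is the sum of $r_j$ powers and of the forms $G_{j,\alpha}$. Since $F_j$ is firm,
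\[
\sum_{j=1}^m\rk(F_j)\leq\sum_{j=1}^mr_j+\sum_{j,\alpha}\mu(G_{j,\alpha})<\sum_{j=1}^mr_j+r_0 .
\]
This is the first assertion. As $\rk(F)\leq\sum\rk(F_j)$, a minimal decomposition of $F$ has no mixed term. It is therefore a union of decompositions of the $F_j$, each of which must be minimal.
\end{proof}

\section{Forms for which Strassen's conjecture holds}\label{holds}

The following statement contains Theorem \ref{A} and Theorem \ref{B}(iii). The summands may be of different types.

\begin{thm}\label{list}
Let $d\geq3$ and $F=F_1+\cdots+F_m$ with $F_j\in S_d^{[j]}$. The strong form of Strassen's Conjecture holds for $F$ provided that each $F_j$ is one of the following:
\begin{itemize}
\item a form in at most three variables;
\item a general form in $n_j$ variables, with $d\geq2^{n_j+1}$;
\item a cubic in at most four variables;
\item an $e_j$-computable form with $e_j\geq2$;
\item a form whose rank is computed by a principal ideal, for example a monomial or a Vandermonde determinant \cite[Section 4]{CCCGW}.
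\end{itemize}
\end{thm}

\begin{proof}
Variables which do not occur in $F_j$ may be regarded as a further set, carrying the zero form, which is firm. A nonzero cubic $G$ has $\ell(G)=2n(G)+2$, so $\mu(G)=2n(G)-1$. Hence cubics in four variables are firm, by (F4), Theorem \ref{ternary} and Remark \ref{reduce}. The other forms are firm by Theorem \ref{ternary} and Propositions \ref{generalfirm} and \ref{ecomp}. Apply Theorem \ref{main}.
\end{proof}

For a fixed number of general summands, the exponential condition on $d$ can be replaced by a linear one. To show this we count the parameters of the mixed terms directly.

\begin{lem}\label{moments}
Let $V$ be a vector space of dimension $n$. Let $\mathcal W_r\subset\operatorname{Sym}^dV$ be the set of forms $\sum_{i=1}^rc_iP_i^d$, where $c_i\in k$ and $P_i\in V$ satisfy
\begin{equation}\label{vanish}
\sum_{i=1}^rc_iP_i^s=0\qquad(1\leq s\leq d-1).
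\end{equation}
Then $\dim\mathcal W_r\leq n(n+1)r/(n+d)$.
\end{lem}

\begin{proof}
In this proof $T=\operatorname{Sym}V^*$. If $c=\sum c_i\neq0$, we may replace each $(c_i,P_i)$ by $(c_i/c,\,c^{1/d}P_i)$ without changing the form. So $\mathcal W_r$ is the union of the images of the two subvarieties of $(k\times V)^r$ defined by \eqref{vanish} together with $\sum c_i=0$ or $\sum c_i=1$. By generic smoothness, it is enough to bound the rank of the differential of $(c_i,P_i)\mapsto\sum c_iP_i^d$ on these varieties.

Let $(\dot c_i,\dot P_i)$ be a tangent vector at $(c_i,P_i)$, and let $\dot G\in\operatorname{Sym}^dV$ be its image. Consider the functional
\[
\Lambda(g)=\sum_i\big(\dot c_i\,g(P_i)+c_i\,(\partial_{\dot P_i}g)(P_i)\big),\qquad g\in T.
\]
It vanishes on $T_s$ for $0\leq s\leq d-1$, and $g\circ\dot G=d!\,\Lambda(g)$ for $g\in T_d$. It also vanishes on the inhomogeneous ideal $\mathfrak a$ of polynomials which vanish, together with their first derivatives, at all the $P_i$. This ideal has colength at most $(n+1)r$.

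Let $J$ be the ideal of top degree forms of the elements of $\mathfrak a$. It has the same colength as $\mathfrak a$, and by the above $J_d$ annihilates $\dot G$. So the differential has rank at most $HF(T/J,d)$, and Lemma \ref{growth} gives the result.
\end{proof}

\begin{thm}\label{linear}
Let $m\geq2$ and $d\geq3$, and suppose that
\begin{equation}\label{condition}
\frac2{d-1}+\sum_{j=1}^m\frac{n_j+1}{n_j+d}\leq1 .
\end{equation}
Then the strong form of Strassen's Conjecture holds for a general element of $S_d^{[1]}\oplus\cdots\oplus S_d^{[m]}$.
\end{thm}

\begin{proof}
Condition \eqref{condition} forces $d\geq6$. By (F5), a general $F_j$ has rank $g_j=\lceil(\dim S_d^{[j]})/n_j\rceil$. As in Theorem \ref{main}, it suffices to show that a general $F=\sum F_j$ has no decomposition with a mixed term and at most $\sum g_j$ terms in all.

To such a decomposition we attach the following data: the number $r_0\geq1$ of mixed terms $L_i^d$, the numbers $r_j$ of terms in $S^{[j]}$, and the set $K=\{j\mid G_j\neq0\}$, where $\sum L_i^d=\sum G_j$ with $G_j\in S_d^{[j]}$. There are finitely many possibilities for these data. If the assertion fails, one of them occurs for a dense set of forms $F$, and we fix it. By Corollary \ref{parts} and \eqref{weight},
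\[
|K|\leq\frac{2r_0}{d-1}.
\]
For $j\notin K$, a dense set of forms $F_j$ are sums of $r_j$ powers, so $g_j\leq r_j$.

Let $j\in K$. Write $L_i=U_i+U_i'$, with $U_i\in S_1^{[j]}$ and $U_i'$ in the other variables. Since $L_i$ is mixed, $U'_i\neq0$. Substitute general multiples of one new variable $z$ for the other variables. We obtain
\[
\sum_{i=1}^{r_0}(U_i+\tau_iz)^d=G_j+\gamma z^d,
\]
with $\gamma\in k$ and all $\tau_i\neq0$. Comparing the coefficients of the powers of $z$, we see that $c_i=\tau_i^d$ and $P_i=U_i/\tau_i$ satisfy \eqref{vanish}, and that $\sum c_iP_i^d=G_j$. So $G_j\in\mathcal W_{r_0}$ for $V=S_1^{[j]}$. By density and Lemma \ref{moments},
\[
\dim S_d^{[j]}\leq n_jr_j+\frac{n_j(n_j+1)}{n_j+d}\,r_0,
\qquad\text{whence}\qquad
g_j<r_j+\frac{n_j+1}{n_j+d}\,r_0+1 .
\]
If $K\neq\emptyset$, adding over $j$ and using \eqref{condition} gives
\[
\sum_{j=1}^mg_j<\sum_{j=1}^mr_j+r_0\sum_{j=1}^m\frac{n_j+1}{n_j+d}+|K|\leq\sum_{j=1}^mr_j+r_0 .
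\]
If $K=\emptyset$, then $\sum g_j<\sum r_j+r_0$ because $r_0\geq1$. In both cases the decomposition has more than $\sum g_j$ terms, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i) and (ii)]
The quotient $(n_j+1)/(n_j+d)$ increases with $n_j$. In case (i) we have $n_j\leq d-6$, so the left side of \eqref{condition} is at most $\frac2{d-1}+1-\frac2{d-3}<1$. In case (ii) it is at most $\frac2{d-1}+\frac{d-2}{d+1}$, which is at most $1$ because $d\geq5$.
\end{proof}

\section{Some examples}\label{examples}

\begin{ex}
Theorem \ref{mixed} is sharp in every degree. Summing over the $d$-th roots of unity gives
\[
\sum_{\zeta^d=1}(x+\zeta y)^d=d\,x^d+d\,y^d .
\]
No nonempty proper subsum is split, since any $d-1$ of the vectors $(\zeta,\zeta^2,\ldots,\zeta^{d-1})$ are independent. There are $d$ mixed terms, and $1+\mu(x^d)+\mu(y^d)=d$.
\end{ex}

\begin{ex}
The ternary form $x^{d-2}y^2+x^{d-1}z$ has rank $2d-1$ \cite{BGI}. By Theorem \ref{A}, for $d\geq3$,
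\[
\rk\Big(\sum_{j=1}^m\big(x_j^{d-2}y_j^2+x_j^{d-1}z_j\big)\Big)=m(2d-1).
\]
\end{ex}

\begin{ex}
A general form of degree $10$ in four variables has rank $72$, while its largest catalecticant matrix has rank $56$. By Theorem \ref{B}(i), the sum of two general such forms in disjoint variables has rank $144$, and all its minimal decompositions are unions of decompositions of the two summands.
\end{ex}

\begin{ex}
It is pointed out in \cite[Section 6]{CCCGW} that the method of that paper cannot combine a form which is only known to be $2$-computable with a monomial which is only known to be $1$-computable. Theorem \ref{list} shows that the rank is additive in every such case.
\end{ex}

\begin{rem}
Not every form is firm. A general cubic in $n\geq9$ variables has rank $\lceil(n+1)(n+2)/6\rceil$ by \cite{AH}, and this exceeds its weight $2n-1$. Our results leave open whether \eqref{SC} holds for general forms whose degree is small compared with the number of variables. They also leave open whether it holds for all forms in four variables when $d\geq4$.
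\end{rem}

\end{document}
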